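\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Rm}{\operatorname{Rm}}
\begin{document}

\begin{center}
{\bf\Large Kaluza-Klein Bubbles Below the Extremal Mass\\ Do Not Collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In five-dimensional Einstein-Maxwell theory a Kaluza-Klein bubble can carry a magnetic field along its cigar and a magnetic charge $Q$ on its sphere. We prove that every $SO(3)\times U(1)$ symmetric bubble of mass $M<\frac{\sqrt3}{2}|Q|$ evolves smoothly for all advanced time, forms no trapped surface of symmetry, and cannot shrink to zero size in finite proper time. The data need not be small or time-symmetric. The result covers all negative energy bubbles, including the electrovac ones of Brill and Horowitz, and large perturbations of topological stars. The threshold is the mass of the extremal black string, and it is sharp: at every larger mass some initially untrapped bubble collapses.
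\end{abstract}

\section{Introduction}

The energy in Kaluza-Klein theory can be negative when space has the topology $S^2\times\mathbb R^2$ of Witten's bubble \cite{Witten}. Time-symmetric examples, some with a magnetic field, were given in \cite{BP,BH}. No black string has negative mass, so the collapse of such a bubble would presumably leave a naked singularity. Corley and Jacobson \cite{CJ} showed that the negative energy bubbles of Brill and Horowitz \cite{BH} initially accelerate outward. They left open whether this extends to other data, and whether an expanding bubble can later turn around and collapse.

These questions have since been studied numerically. Shinkai and Shiromizu \cite{SS} reported signs of a naked singularity, but Sarbach and Lehner \cite{SL} found none. The latter also showed that a steeper magnetic field can make a negative energy bubble start out contracting. In their simulations such bubbles become very small and then rebound. Thus the initial acceleration does not decide the matter. The analytic results on the later evolution that we know of concern linear perturbations, as in \cite{SL2}, or wave equations on the fixed Witten background \cite{Gautam}.

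The problem also arises at positive energy. Magnetically charged bubbles, such as the topological stars of \cite{BahH}, can be lighter than every black string of the same charge. Dima, Melis and Pani \cite{DMP} have recently evolved topological stars numerically. They found that a shrinking star either becomes a black string or migrates to a stable branch.

In this paper we prove that a symmetric bubble lighter than the extremal black string cannot collapse, and that this threshold cannot be raised. The precise statements are at the end of Section 2.

The proof has two parts. The first is a monotonicity formula, which is a quasilocal relative of the Bogomol'nyi bound for dilaton black holes \cite{GKLTT}. Bubbles can violate that bound, and we show that the violation controls the energy near the bubble. The second part is a large-data regularity theorem for a self-gravitating wave map in $2+1$ dimensions. There we follow the outline of Christodoulou and Tahvildar-Zadeh \cite{CTZ}: the energy near a light cone is estimated first, then the kinetic energy, then the gradient energy. Related self-gravitating systems are treated in \cite{BCM,AGS,CZ}. Those results do not cover our potential, which is unbounded below, so we give a full proof.

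Signs follow \cite{Wald}, and the four-dimensional Newton constant is one.

\section{Bubble data}

We use the field equations of \cite{BH},
${\rm Ric}_{ab}=2F_{ac}F_b{}^c-\frac13g_{ab}F^2$ and $dF=d{*F}=0$. The data are smooth, live on $S^2\times\mathbb R^2$, and are invariant under rotations of both factors. The solution then has the form
\begin{equation}
ds^2=-\frac{N}{r^4}\,du\,dv+\rho^2d\sigma^2+r^2d\Omega^2,\qquad
F=d\psi\wedge d\sigma+Q\,{\rm vol}_{S^2},
\end{equation}
where $Q$ is constant and $N,\rho,r,\psi$ depend on $u=t-x$ and $v=t+x$. A radial electric field, or a twist of $\partial_\sigma$, would carry a conserved flux through the orbits $S^1\times S^2$. These fluxes vanish because the orbits shrink to the bubble, where $\rho=0$. The coordinate $\sigma$ has period $P$, and we put $c=2\pi/P$.

We fix $u$ and $v$ by taking $x$ to be proper distance from the bubble on the initial slice $t=0$. The bubble then stays at $x=0$. The orbit space $\D$ of the maximal future Cauchy development \cite{CBG} is a relatively open subset of the quadrant $t\ge0$, $x\ge0$, and it contains the past of each of its points.

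Define
\begin{equation}
W=R^2=\rho r^2,\qquad y=r^2,\qquad \ell=\ln y,\qquad
d\xi=\frac{2}{\sqrt3}\,\frac{y}{\rho}\,{*d\psi},
\end{equation}
where $*$ now acts in the $(u,v)$ plane. Maxwell's equation guarantees that $\xi$ exists. The functions $N,y,\xi$ extend smoothly as even functions of $x$, and $W$ as an odd one. We regard $\phi=(\ell,\xi)$ as a map into the hyperbolic plane with metric $d\ell^2+y^{-2}d\xi^2$ and covariant derivative $D$.

With $\nabla$ the two-dimensional derivative, the circle, sphere and null components of the Einstein equation read
\begin{align*}
\nabla\cdot(W\nabla\ln\rho)&=Wy^{-2}\bigl(\tfrac23Q^2+\nabla\xi\cdot\nabla\xi\bigr),\\
\nabla\cdot(W\nabla\ln r)&=Wy^{-2}\bigl(y-\tfrac43Q^2-\tfrac12\nabla\xi\cdot\nabla\xi\bigr),\\
\rho^{-1}\nabla_u\nabla_u\rho+2r^{-1}\nabla_u\nabla_ur&=-\tfrac32y^{-2}\xi_u^2 ,
\end{align*}
and $dF=0$ gives $\nabla\cdot(Wy^{-2}\nabla\xi)=0$. In terms of $V=Q^2y^{-4}-y^{-3}$ these equations become
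\begin{gather}
W_{uv}=\tfrac12NWV,\label{Wuv}\\
(W_u/N)_u=-\tfrac32W|\phi_u|^2/N,\qquad (W_v/N)_v=-\tfrac32W|\phi_v|^2/N,\label{Ray}\\
D_u(W\phi_v)+D_v(W\phi_u)=-\tfrac13NW\grad V.\label{wm}
\end{gather}

The Hawking mass $m$ of the four-dimensional Einstein metric, whose area radius is $R$, is given by
\begin{equation}
Z:=R-2m=\frac{y^3h}{4R^3},\qquad h:=-\frac{4W_uW_v}{N}.
\end{equation}
Smoothness at the bubble requires $h=c^2$ there. Our only asymptotic assumption is that, as $x\to\infty$ on the initial slice,
\begin{equation}
\rho\to1,\qquad R_x\to1,\qquad R_t\to0,\qquad m\to M.
\label{AF}
\end{equation}
For the usual falloff $M$ is the ADM mass. The data of \cite{BH,SL} have $Q=0$, $dx=dr/\rho$ and $\rho^2=1-4M/r+O(r^{-2})$, and they satisfy (\ref{AF}).

Static examples with $\psi=0$ are given by \cite{BahH}
\begin{equation}
ds^2=-f_S\,dt^2+f_B\,d\sigma^2+\frac{dr^2}{f_Sf_B}+r^2d\Omega^2,\qquad
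f_{S,B}=1-\frac{r_{S,B}}{r},
\label{static}
\end{equation}
with $Q^2=\frac34r_Sr_B$ and $M=\frac14(2r_S+r_B)$. For $r_S>r_B$ this is a black string. At fixed $Q$ its mass takes every value greater than
\[
M_Q=\tfrac{\sqrt3}{2}|Q|.
\]
For $r_B>r_S$ it is a topological star, and $M<M_Q$ exactly when $r_B<4r_S$.

We shall prove the following.
\begin{enumerate}
\item[(I)] \emph{If $M<M_Q$, then $\D$ is the entire quadrant. No orbit $S^1\times S^2$ is trapped, and every radial null geodesic is future complete and reaches $R=\infty$.}
\item[(II)] \emph{If $M<M_Q$, let $\mathcal V(v)$ be the integral of the bubble area over proper time, up to advanced time $v$. Then}
\[
\liminf_{v\to\infty}\frac{d\mathcal V}{dv}\ge8P(M_Q-M),
\]
\emph{and the constant $8$ is optimal.}
\item[(III)] \emph{For every $P$, $Q$ and $M>M_Q$ there are time-symmetric bubble data, with no trapped or marginal orbits, whose development contains trapped orbits and is future null incomplete.}
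\end{enumerate}
The quadrant is the largest domain of dependence the data could have. A singularity at finite advanced time, naked or not, would remove part of it.

\section{Trapped or untrapped?}

Until the proof of (III) we assume that $\Delta:=M_Q-M>0$. Where $W_uW_v\neq0$, let $\partial_+=W_v^{-1}\partial_v$ and $\partial_-=W_u^{-1}\partial_u$. These are the derivatives with respect to $W$ along outgoing and ingoing light rays. With $\nu=-2WV/h$, equations (\ref{Wuv}) and (\ref{Ray}) give
\begin{equation}
\partial_\pm\ln h=\nu-\tfrac32W|\partial_\pm\phi|^2,\qquad
\partial_-\ln|W_v|=\partial_+\ln|W_u|=\nu .
\label{h}
\end{equation}

Let a dot denote $2W\partial_\pm=d/d\ln R$ along either ray, and put
\[
p=\dot\ell-2,\qquad q=\dot\xi/y,\qquad s=M_Q/r.
\]
Then $\dot s=-s(1+p/2)$ and $2W\nu=R(1-\frac43s^2)/Z$, so (\ref{h}) yields
\begin{equation}
\dot Z=R\bigl(1-\tfrac43s^2\bigr)-\tfrac34(p^2+q^2)Z.
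\label{Z}
\end{equation}
Now consider
\[
\B=Z-R(1-s)^2=2(Rs-m)-Rs^2 .
\]
It vanishes identically for the extremal string, and for our data it tends to $2\Delta$ at spatial infinity. Differentiating and completing a square, we find
\begin{equation}
\dot\B=-\tfrac34(p^2+q^2)\B-\tfrac13R\bigl[s+\tfrac32(1-s)p\bigr]^2-\tfrac34R(1-s)^2q^2 .
\label{B}
\end{equation}

Far out on the initial slice we have $W_u<0<W_v$ and $\B>0$. While these conditions hold, $\partial_x=W_v\partial_++|W_u|\partial_-$, so $\B$ cannot decrease as we move inward. Hence $Z\ge\B\ge2\Delta$, which prevents $W_uW_v$ from vanishing. The conditions therefore persist all the way to the bubble. The same argument applies along each ingoing ray issuing from the slice, and these rays cover $\D$. Thus, for $x>0$,
\begin{equation}
W_u<0<W_v,\qquad Z\ge\B\ge2\Delta .
\label{untrapped}
\end{equation}
In particular no orbit is trapped.

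This bound also controls the negative part of the potential, since
\[
\nu\le\frac{2W}{y^3h}=\frac1{2RZ}\le\frac1{4\Delta R}.
\]
We may therefore use a modified form of Thorne's C-energy \cite{Thorne},
\begin{equation}
\E=\ln\frac{c^2}{h}+\frac{R}{2\Delta},\qquad
\partial_\pm\E=\tfrac32W|\partial_\pm\phi|^2+\Bigl(\frac1{4\Delta R}-\nu\Bigr).
\label{E}
\end{equation}
It vanishes on the bubble, increases with $v$ and decreases with $u$.

Fix $v_0$ and restrict to $\D\cap\{v\le v_0\}$. From now on $C$ denotes positive constants that depend only on the data and $v_0$, and $\simeq$ denotes equality up to such factors. By monotonicity, $W\le W_0$ and $0\le\E\le C$, with bounds given by the initial values at $x=v_0$. Hence $h\simeq1$.

On each ingoing ray $\int W|\partial_-\phi|^2dW\le C$. By the Schwarz inequality, $\phi$ lies within distance $C\sqrt{\ln(W_0/W)}$ of its initial value. So every power of $y$ grows more slowly than any negative power of $W$, and
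\begin{equation}
|V|+|\grad V|\le CW^{-1/2},\qquad|\nu|\le CW^{1/2}.
\label{V}
\end{equation}
Now integrate the second equation in (\ref{h}). We do this first for $W_v$, from the initial slice. We then do it for $W_u$, from the initial slice or from the bubble, where $W_u=-W_v$. The result is
\begin{equation}
W_v\simeq-W_u\simeq N\simeq1,\qquad W\simeq x.
\label{geo}
\end{equation}

Write $a=W^{1/2}|\phi_v|$ and $b=W^{1/2}|\phi_u|$. Equation (\ref{E}) implies
\begin{equation}
C^{-1}a^2\le\E_v\le C(a^2+x^{-1/2}),\qquad
C^{-1}b^2\le-\E_u\le C(b^2+x^{-1/2}).
\label{flux}
\end{equation}
Equation (\ref{wm}) can be written
\[
D_u(W^{1/2}\phi_v)=-\tfrac12W^{-1/2}W_v\phi_u-\tfrac16NW^{1/2}\grad V,
\]
and likewise with $u$ and $v$ exchanged. It follows that
\begin{equation}
|a_u|\le C(b/x+1),\qquad|b_v|\le C(a/x+1).
\label{tr}
\end{equation}

\section{Can energy concentrate at the bubble?}

Suppose that $\D$ is not the whole quadrant. Minimizing $t$ over the missing points in the past of a given missing point, we find a \emph{first} missing point, all the rest of whose past lies in $\D$.

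Such a point cannot have $x>0$. If it did, then in a small null rectangle ending there $\phi$ would be bounded, and (\ref{flux}) and (\ref{tr}) would bound $a$ and $b$. Differentiating (\ref{Wuv}), (\ref{wm}) and (\ref{h}), with $N=-4W_uW_v/h$, gives linear transport equations for the highest derivatives. Gronwall's lemma then bounds all derivatives, and local existence extends the solution past the point, as in \cite{Dafermos}.

So there is a time $t_*$ such that $\D$ contains $\{u<t_*\}$ but not the point $u=v=t_*$. We work in the region
\[
\mathcal K=\{0\le u<t_*,\ u\le v\le t_*+1\}.
\]
The aim of this section is to show that $\E\le Cx^\gamma$ in $\mathcal K$ for some $\gamma>0$.

Choose a point $u=v=t_0$ with $t_*/2\le t_0\le t_*$, and translate $t$ so that it becomes the origin. The ray that was $u=0$ is now $u=-t_0$. All constants will be independent of $t_0$. Put $e(T)=\E(-T,0)$, the energy in the past light cone at scale $T$, and define
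\[
\Theta(T)=T^{1/2}+\int_0^{t_0}\min\bigl\{S/T,\,(T/S)^{1/2}\bigr\}\,e'(S)\,dS .
\]
Note that $e(T)-e(T/2)\le2\Theta(T)$, and that $\Theta(T')\le2\Theta(T)$ for $T/2\le T'\le T$. We shall bound $e$ by $\Theta$, taking $T\le\min(1,t_*/4)$.

\subsection*{Energy near the light cone}

Fix $0<\lambda<1$, and let $A(u)$ be the $L^2$ norm of $a(u,\cdot)$ on $[-\lambda T,T]$. For $u\le-T$ and $v$ in this interval, $x\ge(1-\lambda)|u|/2$. The second inequality in (\ref{tr}) gives
\[
b(u,v)\le b(u,0)+C_\lambda\bigl(T^{1/2}A(u)/|u|+T\bigr).
\]
Insert this in the first, and use $A(-t_0)\le CT^{1/2}$. For $u_1\le-T$ we obtain
\[
A(u_1)\le C_\lambda T^{1/2}\Bigl(1+\int_T^{t_0}b(-S,0)\frac{dS}{S}\Bigr)
+C_\lambda\int_{-t_0}^{u_1}\frac{T}{u^2}A(u)\,du .
\]
The last kernel has integral at most one, so Gronwall's lemma removes that term. By the Schwarz inequality and (\ref{flux}),
\[
T\Bigl(\int_T^{t_0}b\,\frac{dS}S\Bigr)^2\le2\int_T^{t_0}(T/S)^{1/2}b^2\,dS\le C\Theta(T).
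\]
Using (\ref{flux}) once more, we conclude that
\begin{equation}
\E(-T,T)-\E(-T,-\lambda T)\le C_\lambda\Theta(T).
\label{ext}
\end{equation}

\subsection*{Kinetic energy}

Now take $t_0<t_*$, so that the solution is smooth on the closed triangle $\mathcal T=\{-T\le u\le v\le0\}$. By (\ref{flux}),
\[
\iint_{\mathcal T}x(|\phi_t|^2+|\phi_x|^2)\le CTe(T).
\]
We want a better bound for $K=T^{-1}\iint_{\mathcal T}x|\phi_t|^2$. From (\ref{wm}),
\begin{equation}
\partial_v(Wb^2)-\partial_u(Wa^2)=\tfrac12WW_x|\phi_t|^2-\tfrac12WW_t\,\phi_t\cdot\phi_x+\tfrac13NW^2V_x .
\label{virial}
\end{equation}

Here $W_x\simeq1$, while $W_t$ is uniformly small for small $T$. To see the latter, return to the original coordinates and write
\[
w(v):=W_v(v,v)=W_v(0,v)+\int_0^vW_{uv}\,du .
\]
Since $|W_{uv}|\le Cx^{1/2}$, dominated convergence shows that $w$ has a limit at $t_*$. So $w$ is uniformly continuous, and $W_t=w(v)-w(u)+O(x^{3/2})$ tends to zero uniformly with $x$.

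Integrate (\ref{virial}) over $\mathcal T$. The side $v=0$ contributes at most $C\int_0^TSe'\,dS\le CT\Theta$. On the side $u=-T$ we split the integral at $v=-\lambda T$ and use (\ref{ext}), which gives at most $CT[(1-\lambda)e+C_\lambda\Theta]$. The bubble contributes nothing, and by (\ref{V}) the potential term is $O(T^{5/2})$. Taking $\lambda$ close to one, we find that for each $\eta>0$ and all $T\le T_\eta$,
\begin{equation}
K\le\eta\,e(T)+C_\eta\Theta(T).
\label{K}
\end{equation}

\subsection*{Gradient energy}

In components, (\ref{wm}) reads
\begin{align*}
(Wy^{-2}\xi_t)_t-(Wy^{-2}\xi_x)_x&=0,\\
(W\ell_t)_t-(W\ell_x)_x&=Wy^{-2}(\xi_x^2-\xi_t^2)+j,
\end{align*}
where $j=-\frac23NW\,dV/d\ell=O(x^{1/2})$. Introduce the potentials
\[
\alpha=\int_0^xWy^{-2}\xi_t\,dx',\qquad\beta=\int_0^x(W\ell_t-\alpha\xi_x)\,dx' .
\]
The first equation gives $\alpha_t=Wy^{-2}\xi_x$, so that
$Wy^{-2}(\xi_x^2-\xi_t^2)=(\alpha\xi_x)_t-(\alpha\xi_t)_x$.
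The second then gives $\beta_t=W\ell_x-\alpha\xi_t+\int_0^xj\,dx'$. Therefore
\begin{multline}
W(|\phi_x|^2-|\phi_t|^2)=(\alpha\xi_x+\beta\ell_x)_t-(\alpha\xi_t+\beta\ell_t)_x\\
+\alpha(\xi_t\ell_x-\xi_x\ell_t)-\ell_x\int_0^xj\,dx' .
\label{equi}
\end{multline}

We use this in the box $-0.6T\le t\le-0.3T$, $x\le0.2T$, which lies in $\mathcal T$. Let
$k(t)^2=\int_0^{T/5}x|\phi_t|^2dx$, so that $\int k^2dt\le CTK$. For $x'<x$ the energy bound gives
\[
|\ell(t,x)-\ell(t,x')|\le C\sqrt{\ln(x/x')},\qquad\text{hence}\qquad
\frac{y(t,x)}{y(t,x')}\le C\Bigl(\frac x{x'}\Bigr)^{1/2}.
\]
The Schwarz inequality now yields $y|\alpha|\le Cxk$, and then $|\beta|\le Cxk$. No smallness of the energy is needed for this.

Multiply (\ref{equi}) by a cutoff that is supported in the box, equals one on
$\{-0.5T\le t\le-0.4T,\ x\le0.1T\}$, and has derivatives of order $1/T$. Then integrate by parts. The total derivatives contribute at most $CT(Ke)^{1/2}$, the next term at most $CTK$, and the last at most $CT^{5/2}$. By (\ref{flux}), there is thus a time $t\in[-0.5T,-0.4T]$ at which
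\[
\E\big|_{x=0.1T}\le C\bigl(K+(Ke)^{1/2}+T^{1/2}\bigr).
\]
This point has $T/2\le|u|\le T$ and $v\ge\frac23u$. Applying (\ref{ext}) at scale $|u|$ with $\lambda=\frac23$, we get
$e(T)\le C(K+(Ke)^{1/2}+\Theta)$, and hence $e\le C(K+\Theta)$.

The constant here does not depend on $\eta$, so (\ref{K}) with $\eta$ small gives
\begin{equation}
e(T)\le C_1\Theta(T).
\label{hole}
\end{equation}
We have shown this for $T$ below a fixed value. After enlarging $C_1$ it holds for all $T\le t_0$, since $e$ is bounded and $\Theta\ge T^{1/2}$.

\subsection*{Decay}

We finish with a version of Widman's hole-filling argument \cite{Widman}. For $0<\gamma\le\frac14$ let $I=\int_0^{t_0}T^{-1-\gamma}e\,dT$. This is finite, because $e=O(T^{1/2})$ at a regular point. We have
\[
\int_0^\infty T^{-1-\gamma}\min\bigl\{S/T,(T/S)^{1/2}\bigr\}\,dT\le5S^{-\gamma},\qquad
\int_0^{t_0}S^{-\gamma}e'\,dS\le C+\gamma I .
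\]
So (\ref{hole}) implies $I\le C+5C_1\gamma I$. Fix $\gamma\le1/(10C_1)$. Then $I\le C$, and since $e$ is monotone, $e(T)\le CT^\gamma$ uniformly in $t_0$.

By continuity this also holds for $t_0=t_*$. There it implies $\Theta(T)\le CT^\gamma$, and (\ref{ext}) gives $\E(t_*-T,t_*+T)\le CT^\gamma$ in the original coordinates. With $T=v-u$, monotonicity of $\E$ then takes care of the points with $v\ge t_*$. The part of $\mathcal K$ with $v\le t_*/2$ is a compact subset of $\D$. Thus $\E\le Cx^\gamma$ throughout $\mathcal K$.

Finally, integrate the first inequality in (\ref{tr}) from $u=0$. The part of the ray with $X\le x\le2X$ contributes at most $CX^{(\gamma-1)/2}$. Summing over dyadic $X$, we obtain
\begin{equation}
|\phi_v|\le Cx^{-\delta},\qquad\delta=1-\gamma/2<1 .
\label{sub}
\end{equation}
This is integrable along outgoing rays, and $\phi$ is bounded on $v=t_*+1$. So $\phi$ stays in a compact subset of the hyperbolic plane throughout $\mathcal K$.

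\section{Singular or smooth?}

To estimate higher derivatives we use $W$ as the radial coordinate. Define $\kappa$ and $\tau$ by
\[
\kappa\,d\tau=W_v\,dv-W_u\,du,\qquad\partial_W\ln\kappa=\nu,\qquad\kappa|_{W=0}=1 .
\]
The second condition is the integrability condition for the first, by (\ref{Wuv}). Then
\begin{equation}
ds^2=y^{-2}\bigl[h^{-1}(dW^2-\kappa^2d\tau^2)+W^2d\sigma^2\bigr]+y\,d\Omega^2,
\label{polar}
\end{equation}
with $\kappa\simeq1$. By (\ref{geo}) the slices of constant $\tau$ are uniformly spacelike, and the missing point is at a finite time $\tau_*$.

Given a small $W_1\le1$, choose $\tau_1<\tau_*$ and $v_1>t_*$ so that $W\le W_1$ in the region $\tau_1\le\tau<\tau_*$, $v\le v_1$. Its slices are discs whose radii are bounded below, and their edge moves inward at speed $\kappa$. Integrals below are taken over these slices with measure $dW$.

Put $\partial_0=\kappa^{-1}\partial_\tau$, $\partial_1=\partial_W$, $\Pi=\partial_0\phi$, $\chi=\partial_1\phi$ and $G=\frac23h^{-1}\grad V$. Since $\partial_\pm=\partial_1\pm\partial_0$, the equations become
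\begin{gather}
D_0\chi=D_1\Pi+\nu\Pi,\qquad D_0\Pi=D_1\chi+(W^{-1}+\nu)\chi-G,\label{first}\\
\partial_1\ln h=\nu-\tfrac32W(|\chi|^2+|\Pi|^2),\qquad\partial_0\ln h=-3W\chi\cdot\Pi .\label{hp}
\end{gather}
We also have $[D_0,D_1]=\nu D_0+\Rm(\Pi,\chi)$, where $\Rm$ is the curvature of the hyperbolic plane.

The field $\theta=W^{1/2}\chi$ is $O(W^{3/2})$ at the bubble, and $\int|\theta|^2\le C$ by (\ref{E}). Differentiating (\ref{first}), we find that it obeys a wave equation with the repulsive potential $U=3/(4W^2)$:
\begin{equation}
D_0^2\theta-D_1^2\theta+U\theta=J_1+J_2,
\label{theta}
\end{equation}
where
\[
J_1=W^{1/2}\Rm(\Pi,\chi)\Pi,\qquad
J_2=W^{1/2}\bigl[D_1(\nu\chi-G)+2\nu D_0\Pi+(\partial_0\nu)\Pi\bigr].
\]
Define
\[
\cH=|D_0\theta|^2+|D_1\theta|^2+U|\theta|^2,\qquad E=\int\cH,\qquad L=\int W^{-\delta}\cH .
\]
Integrating the $W$ derivatives of $|\theta|^2$ and $W^{-1-\delta}|\theta|^2$ from the bubble gives
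\begin{equation}
\sup|\theta|^2\le CE^{1/2},\qquad\sup W^{-1-\delta}|\theta|^2\le CL .
\label{sup}
\end{equation}

We now estimate the sources. By (\ref{sub}), $|\chi+\Pi|\le CW^{-\delta}$, so
\[
\omega:=|\chi|+|\Pi|\le C(|\chi|+W^{-\delta}).
\]
Since $\phi$ is bounded, (\ref{hp}) gives
\[
|\nu|\le CW,\qquad|\partial\nu|\le C(1+W^2\omega^2),\qquad|DG|\le C(1+\omega+W\omega^2).
\]
Therefore
\[
|J_2|\le CW^{1/2}\bigl(W|D_1\chi|+1+\omega+W^2\omega^3\bigr)
\le C\bigl(\cH^{1/2}+|\theta|^3+W^{1/2-\delta}\bigr),
\]
and by (\ref{sup}), $\int|J_2|^2\le C(1+E)$.

Next, $\Rm(\Pi,\chi)=\Rm(\chi+\Pi,\chi)$. Both $J_1$ and $\Rm(\Pi,\chi)\theta$ are thus bounded by
$J=CW^{-\delta}|\theta|(|\chi|+W^{-\delta})$. Using (\ref{sup}),
\[
\int W^\delta J^2\le C\int\bigl(W^{-1-\delta}|\theta|^4+W^{-3\delta}|\theta|^2\bigr)\le CL,
\qquad\text{so}\qquad\int J\cH^{1/2}\le CL .
\]
These constants do not depend on $W_1$.

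Contract (\ref{theta}) with the Morawetz-type multiplier $D_0\theta+fD_1\theta$, where
$f=\frac12(W/W_1)^{1-\delta}\le\frac12$. The result is
\begin{multline*}
\partial_0\cH_f-\partial_1\mathcal F+\tfrac12f'\bigl(|D_0\theta|^2+|D_1\theta|^2\bigr)-\tfrac12(fU)'|\theta|^2\\
\le C(J+|J_2|)\cH^{1/2}+C\cH,
\end{multline*}
with
\[
\cH_f=\tfrac12\cH+f\,D_0\theta\cdot D_1\theta\simeq\cH,\qquad
\mathcal F=D_0\theta\cdot D_1\theta+\tfrac12f(\cH-2U|\theta|^2).
\]
The terms containing $f'$ and $(fU)'$ add up to at least $\frac14(1-\delta)W_1^{\delta-1}W^{-\delta}\cH$. The flux $\mathcal F$ vanishes at the bubble. The moving edge contributes with a favorable sign, because
\[
\cH_f-\mathcal F=\tfrac12(1-f)|D_0\theta-D_1\theta|^2+\tfrac12(1+f)U|\theta|^2\ge0 .
\]
Multiplying by $\kappa$ and integrating, we arrive at
\[
\frac{d}{d\tau}\int\cH_f+\bigl(C^{-1}W_1^{\delta-1}-C\bigr)L\le C(1+E).
\]
For $W_1$ small the coefficient of $L$ is positive. Hence $E$ remains bounded up to $\tau_*$.

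Now pass to Cartesian coordinates $z=W(\cos c\sigma,\sin c\sigma)$ on the discs, with $\nabla$ the gradient in $z$. Let $X=(\nabla\phi,\Pi)$, written in the components $(\ell,\xi)$. The bound on $E$, together with (\ref{first}), says that $X$ is bounded in the Sobolev space $H^1$. The equations take the form
\begin{gather*}
\phi_\tau=\kappa\Pi,\qquad D_\tau\Pi=D_i(\kappa\,\partial_i\phi)-\kappa G,\\
\nabla\ln\kappa=-2zV/h,\qquad
\nabla\ln h=-z\bigl[2V/h+\tfrac32(|\nabla\phi|^2+|\Pi|^2)\bigr].
\end{gather*}
The first line is a symmetric hyperbolic system for $X$, and the edge of the disc is an outflow boundary for it.

Put $\Lambda=1+\sup|X|$. The second line bounds $\nabla\kappa$ pointwise and $\nabla^2\kappa$ in $L^4$, and it gives $\|h\|_{H^2}+\|\kappa\|_{H^3}\le C\Lambda$. The usual $H^2$ energy estimate then reads
\[
\frac{d}{d\tau}\|X\|_{H^2}^2\le C\Lambda^2\bigl(1+\|X\|_{H^2}^2\bigr).
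\]
In two dimensions a bound in $H^1$ implies $\Lambda^2\le C\ln(2+\|X\|_{H^2})$, by the inequality of Brezis and Gallouet \cite{BG}. So $\|X\|_{H^2}$ and $\Lambda$ remain bounded.

For $n\ge3$, the second line and the Moser product estimates bound $\|h\|_{H^n}+\|\kappa\|_{H^{n+1}}$ by a multiple of $1+\|X\|_{H^{n-1}}$. The $H^n$ energy estimate is then linear, and by induction all spatial derivatives are bounded. The equations bound the time derivatives as well.

Since $h=c^2$ at $z=0$, the metric (\ref{polar}) and the Maxwell field have smooth five-dimensional limits on a disc at $\tau=\tau_*$. These limits satisfy the constraints. Local existence and uniqueness extend the development through the missing point, contradicting maximality. We conclude that $\D$ is the entire quadrant.

\section{Collapsing or surviving?}

Along an ingoing ray, (\ref{h}) and (\ref{Z}) give
\[
\frac{d\ln(W_v/Z)}{d\ln R}=\tfrac34(p^2+q^2).
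\]
Comparing with (\ref{B}), we see that $W_v\B/Z$ cannot decrease as the ray moves inward. Since $\B\le Z$, it follows from (\ref{AF}) that
\begin{equation}
W_v(u,v)\ge\frac{W_v\B}{Z}\bigg|_{t=0,\;x=v}\longrightarrow2\Delta\qquad(v\to\infty).
\label{rate}
\end{equation}
Thus $W\to\infty$ along every outgoing ray. By the Raychaudhuri equation $W^{1/3}$ is a concave function of the affine parameter, so that parameter is unbounded. Every ingoing ray reaches the bubble and continues as an outgoing one. This completes the proof of (I).

On the bubble $N=4W_v^2/c^2$, so the element of proper time is $2W_v\,dv/(cr^2)$. Hence $d\mathcal V/dv=4PW_v(v,v)$, and (\ref{rate}) gives the inequality in (II). In particular $\mathcal V$ is unbounded, so the area cannot shrink to zero in finite proper time.

For the topological star (\ref{static}) we have $P=4\pi r_B(1-r_S/r_B)^{-1/2}$, and $d\mathcal V/dv\to P(r_B-r_S)$. On the other hand,
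\[
8P\Delta=2P(\sqrt{r_B}-\sqrt{r_S})(2\sqrt{r_S}-\sqrt{r_B}).
\]
The ratio of these two quantities tends to one as $r_B\to r_S$. This completes the proof of (II).

We turn to (III). For time-symmetric data with metric $dx^2+\rho^2d\sigma^2+r^2d\Omega^2$ and $\psi'=\rho B$, the only constraint is the linear equation
\begin{equation}
W''-\frac{2r'}{r}W'=\Bigl(\frac{1-3r'^2}{r^2}-\frac{Q^2}{r^4}-B^2\Bigr)W .
\label{con}
\end{equation}
Start with the static slice of the black string (\ref{static}) of mass $M>M_Q$, and now measure $x$ from its bifurcation surface. There $r=r_S>|Q|$, $r'=W'=0$ and $W''>0$. Call the value of $W$ there $W_h$. Leave $r(x)$ unchanged for $x\ge-\epsilon$ and make it constant for $x\le-2\epsilon$, with $r'=O(\epsilon)$ in between. Add a magnetic pulse
\[
B=\sqrt{\lambda/\epsilon}\;g\bigl((x-x_1)/\epsilon\bigr),\qquad0\le x_1\le2\epsilon,
\]
where $g$ is smooth, supported in $[-1,0]$, and has $\int g^2=1$. Solve (\ref{con}) inward from the black string values at $x=2\epsilon$.

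As $\epsilon\to0$, the pair $(W,W')$ at $x=-2\epsilon$ tends to $(W_h,\lambda W_h)$. The convergence includes the $\lambda$ derivatives, and it is uniform in $x_1$ and in bounded $\lambda$. Further in, $W''=\mu^2W$ with $\mu^2=r^{-2}-Q^2r^{-4}>0$. For small $\epsilon$, the implicit function theorem provides a continuous $\lambda(x_1)>0$ for which
\[
W'=\sqrt{\mu^2W^2+c^2r^4}\qquad\text{at }x=-2\epsilon .
\]
Then $\rho=(c/\mu)\sinh\mu(x-x_b)$ for some $x_b<-2\epsilon$. Space therefore ends at $x_b$ in a smooth bubble with the prescribed period $P$.

For $x_1=0$ we have $W'(0)=0$. For $x_1=2\epsilon$ we have $W'>0$ everywhere. Indeed, $W'(2\epsilon)=2\epsilon W''(0)+o(\epsilon)$, where $W''(0)$ is the black string value. Going inward across the pulse, $W'$ can drop by at most $\epsilon W''(0)+o(\epsilon)$. Between the pulse and $x=-2\epsilon$ it is close to $\lambda W_h$, and further in it is positive by the explicit solution.

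Let $x_*<2\epsilon$ be the largest $x_1$ for which $W'$ has a zero. At that zero $W_u=W_v=0$ and $r>|Q|$. So $W_{uv}<0$ by (\ref{Wuv}), and $W_{uu},W_{vv}\le0$ by (\ref{Ray}). Both $W_u$ and $W_v$ are therefore negative just to the future, which means that the orbits there are trapped.

By Cauchy stability, trapped orbits also form for $x_1$ slightly greater than $x_*$. Those data have $W_v=-W_u>0$ everywhere. On an outgoing ray from a trapped orbit, $W^{1/3}$ is positive, decreasing and concave, so the ray is incomplete. This proves (III).

We conclude that no negative energy bubble with these symmetries produces a singularity at finite advanced time, whatever its magnetic field and however fast it initially contracts. This settles the question of collapse raised in \cite{CJ} for the whole Brill-Horowitz family, and for the negative energy data of \cite{SL}. With magnetic charge the same protection extends up to the positive mass $M_Q$. It applies, for example, to arbitrarily large symmetric perturbations of topological stars that keep the mass below $M_Q$. It applies even to the linearly unstable stars with $2r_S<r_B<4r_S$ \cite{DMP}.

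We have not determined the final state. The class $M<M_Q$ contains static stars as well as the initially expanding bubbles of \cite{CJ}, and (II) bounds the area only in an integrated sense. We have not shown that negative energy bubbles grow without bound, nor that timelike and nonradial null geodesics are complete. The borderline case $M=M_Q$ is also not covered, and the argument says nothing about perturbations that break the symmetry.

\end{document}
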